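\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{parskip}

\title{The Zeta Identity of Type $\widetilde A_2$\\ via Three Matrix Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lk}{\mathrm{Lk}}

\begin{document}

\maketitle

\begin{abstract}
Kang and Wang proved that the edge zeta function, the chamber zeta function
and the M\"obius vertex polynomial of a finite abstract affine complex $X$ of
type $\widetilde A_2$ satisfy
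\[
\frac{Z_1(X,u)}{Z_2(X,-u)}=(1-u^3)^{\chi(X)}M(X,u)^{-1}.
\]
We give a short proof in the same generality. It consists of three
factorizations of matrices, one for the chambers and one for each type of
edge, each followed by Sylvester's determinant identity. No cochain complex,
homotopy or triangularization is needed. The argument also splits the
identity into two finer ones, one for each type of edge.
\end{abstract}

\section{Introduction}

The Ihara zeta function of a finite graph can be computed from a matrix on
directed edges or from a matrix on vertices
\cite{Ihara1966,Hashimoto1989,Bass1992}. The agreement of the two answers has
a brief explanation, going back to Bass. Up to the reversal of edges, the edge
matrix factors through the vertices, and Sylvester's identity
\begin{equation}\label{eq:sylvester}
\det(\Id+UW)=\det(\Id+WU),
\end{equation}
valid for rectangular matrices over a commutative ring, moves the determinant
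to the smaller space.

For finite quotients of the building of $\mathrm{PGL}_3$, the corresponding
identity has a third factor, which comes from the chambers. Kang and Li proved
it by counting geodesics in each conjugacy class of the fundamental group
\cite{KangLi2014}, and Kang, Li and Wang proved it by representation theory
\cite{KangLiWang2010}. Cohomological proofs were given by Kang and Li
\cite{KangLiArtin} and, for all $\mathrm{PGL}_n$, by Kang and Yu
\cite{KangYu2026}, the latter following Hoffman's reading of Bass's argument
\cite{Hoffman2003}. Recently Kang and Wang \cite{KangWang2026} removed the
group altogether. For every finite colored triangular complex $X$ whose links
are weak $A_2$ links, they showed that
\[
\frac{Z_1(X,u)}{Z_2(X,-u)}=(1-u^3)^{\chi(X)}M(X,u)^{-1}.
\]
Theirs is the only earlier proof we know in this generality. It builds a
weighted cochain complex, two homotopy operators and a cochain map $\Phi$, and
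evaluates $\det\Phi$ in each degree. The main work is in degree one, where
$\Phi$ mixes the two types of edges and must be brought to block triangular
form by further operators.

The aim of this paper is to prove the theorem of Kang and Wang by the
elementary device used for graphs, applied three times. Put $s=1-u^3$, let
$N_i$ be the number of $i$-dimensional faces, and let $B_E$ and $B_C$ be the
successor matrices of type-$1$ edges and of chambers. With ${}^*$ denoting
transpose, we show that
\begin{align*}
\det(\Id+uB_C)&=s^{N_2-N_1}\det H,\\
\det(\Id-u^2B_E^*)&=s^{-N_0}\det H\cdot\frac{\det R}{\det(\Id+uK)},\\
\det(\Id-uB_E)&=M(X,u)\cdot\frac{\det(\Id+uK)}{\det R}.
\end{align*}
Here $K$ records which edges follow one another around a chamber, and $H$ and
$R$ are explicit cubic matrix polynomials. The product of the last two lines
is $Z_1(X,u)^{-1}$. The two fractions cancel without ever being evaluated, and
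the theorem follows. Because the edge types are treated one at a time, there
is no interaction between them to remove.

Several ingredients have precedents. The first formula is Bass's argument with
the rotation of a triangle in place of the reversal of an edge. It is an
Ihara--Bass formula for a weighted hypergraph, of the kind treated by Watanabe
and Fukumizu \cite[Section~3]{WatanabeFukumizu}, and we claim no novelty for
it. Chamber rotation and the uniqueness of common neighbors in a link are also
used in \cite{KangWang2026}, and our matrix $S-uT$ is, up to sign, the
type-$1$ part of the coboundary $d_0$ there. The idea of pairing the chambers
with the type-$2$ edges occurs in \cite{KangLi2014}, where the quotient of the
two determinants is described by conjugacy classes. What is new here, to our
knowledge, is the pair of factorizations behind the second and third formulas.

Sections~\ref{s:local}--\ref{s:mobius} recall the definitions and preliminary
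facts from \cite{KangWang2026}, with proofs, and end with the statement of the
theorem. Section~\ref{s:proof} contains its proof, and
Section~\ref{s:examples} tests the formulas on two examples.

\section{Local Geometry}\label{s:local}

\subsection{Colorings and pointed faces}

Let $X$ be a finite pure two-dimensional simplicial complex. Its set of
$i$-dimensional faces is $X^{(i)}$, and its triangles are called
\emph{chambers}. Put $N_i=|X^{(i)}|$ and $\chi(X)=N_0-N_1+N_2$. We fix a
\emph{coloring} $\tau\colon X^{(0)}\to\mathbb Z/3\mathbb Z$ that gives
different colors to the two ends of each edge.

A \emph{pointed edge} is an ordered pair $(x,y)$ of adjacent vertices. Its
\emph{type} is the representative of $\tau(y)-\tau(x)$ in $\{1,2\}$. A
\emph{pointed chamber} is an ordering $(x,y,z)$ of a chamber in which $(x,y)$,
$(y,z)$ and $(z,x)$ have type $1$. Let $\mathcal E$ be the set of pointed
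edges of type $1$ and $\mathcal C$ the set of pointed chambers, so that
$|\mathcal E|=N_1$ and $|\mathcal C|=3N_2$.

\subsection{The link condition}

The \emph{link} $\Lk(x)$ is the graph on the neighbors of $x$ in which $y$ and
$z$ are adjacent when $\{x,y,z\}$ is a chamber. It is bipartite, with parts
\[
P_x=\{p:(x,p)\in\mathcal E\},\qquad L_x=\{\ell:(\ell,x)\in\mathcal E\}.
\]
We write $d(x,y)$ for the number of chambers containing the edge $\{x,y\}$.
This is also the degree of $y$ in $\Lk(x)$.

\begin{definition}[Abstract affine complex of type $\widetilde A_2$]
A connected bipartite graph is a \emph{weak $A_2$ link} if it has no cycle of
length less than $6$, and each edge and each pair of edges lies on an induced
$6$-cycle. Vertices at distance $3$ in such a graph are \emph{opposite}. We
call $X$ an \emph{abstract affine complex of type $\widetilde A_2$} if all its
vertex links are weak $A_2$ links.
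\end{definition}

From now on $X$ is such a complex. The axioms are used only through the next
lemma.

\begin{lemma}\label{lem:link}
In every link $\Lk(x)$:
\begin{enumerate}
\item two distinct vertices of $L_x$ have exactly one common neighbor;
\item two vertices are opposite if and only if they lie in different parts and
are not adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
By purity, each vertex of the link lies on an edge of the link. Hence any two
vertices lie on a common $6$-cycle, and their distance is at most $3$. By
parity, distinct vertices are at distance $2$ if they are in the same part,
and at distance $1$ or $3$ otherwise. This gives (2) and the existence in (1).
A second common neighbor would create a $4$-cycle.
\end{proof}

\section{Edge and Chamber Zeta Functions}\label{s:zeta}

\begin{definition}[Successors and zeta functions]
The \emph{successors} of a pointed edge $(x,y)$ are the pointed edges $(y,z)$
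with $z$ opposite to $x$ in $\Lk(y)$. The \emph{successors} of a pointed
chamber $(x,y,z)$ are the pointed chambers $(y,z,w)$ with $w\ne x$.

A \emph{closed geodesic} $\gamma$ with $m$ steps is a sequence
$(c_i)_{i\in\mathbb Z/m\mathbb Z}$ of pointed edges, or of pointed chambers,
in which each $c_{i+1}$ is a successor of $c_i$. It is \emph{primitive} if it
does not repeat a shorter one. Its \emph{color length} $\ell_c(\gamma)$ is the
sum of the types of the $c_i$ for edges, and is $m$ for chambers. Set
\[
Z_k(X,u)=\prod_{[\gamma]}\bigl(1-u^{\ell_c(\gamma)}\bigr)^{-1}\in\mathbb Z[[u]],
\]
where $[\gamma]$ runs over the primitive closed geodesics of edges ($k=1$) or
of chambers ($k=2$), taken up to cyclic shift.
\end{definition}

Let $B_E$ and $B_C$ be the square matrices, indexed by $\mathcal E$ and
$\mathcal C$ respectively, whose $(c,c')$ entry is $1$ if $c'$ is a successor
of $c$ and $0$ otherwise.

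\begin{proposition}[Hashimoto formulas]\label{prop:hashimoto}
We have
\[
Z_1(X,u)^{-1}=\det(\Id-uB_E)\det(\Id-u^2B_E^*),\qquad
Z_2(X,u)^{-1}=\det(\Id-uB_C).
\]
\end{proposition}

\begin{proof}
Let $B$ be the adjacency matrix of a finite directed graph. A cyclic class
$[\gamma]$ of primitive closed walks with $m(\gamma)$ steps contributes
$m(\gamma)$ to $\operatorname{tr}B^r$ if $m(\gamma)$ divides $r$, and nothing
otherwise. Therefore
\[
\log\prod_{[\gamma]}\bigl(1-t^{m(\gamma)}\bigr)^{-1}
=\sum_{r\ge1}\frac{t^r}{r}\operatorname{tr}B^r=-\log\det(\Id-tB).
\]
By Lemma~\ref{lem:link}(2), a successor of a pointed edge has the same type as
that edge. Since opposition is symmetric, reversing edges identifies the
successor matrix of type $2$ with $B_E^*$. Now take $(B,t)$ to be $(B_E,u)$,
$(B_E^*,u^2)$ and $(B_C,u)$.
\end{proof}

\section{M\"obius Vertex Polynomial}\label{s:mobius}

The \emph{augmented local poset} at $x$ consists of $P_x\sqcup L_x$, with
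$p<\ell$ when $p\in P_x$ and $\ell\in L_x$ are adjacent in $\Lk(x)$, together
with a least element $x$ and a greatest element denoted $\pi x$. Its M\"obius
function is determined by $\mu_x(x)=1$ and $\sum_{y\le z}\mu_x(y)=0$ for
$z\ne x$. Thus
\begin{equation}\label{eq:mu}
\begin{gathered}
\mu_x(p)=-1,\qquad \mu_x(\ell)=d(x,\ell)-1,\\
\mu_x(\pi x)=|P_x|-1-\sum_{\ell\in L_x}\bigl(d(x,\ell)-1\bigr)
=|L_x|-1-\sum_{p\in P_x}\bigl(d(x,p)-1\bigr).
\end{gathered}
\end{equation}
The last equality holds because $\sum_\ell d(x,\ell)$ and $\sum_p d(x,p)$ both
count the edges of $\Lk(x)$.

\begin{definition}[M\"obius vertex polynomial]
Put $M(X,u)=\det\widehat A(u)$, where $\widehat A(u)$ acts on functions $g$ on
$X^{(0)}$ by
\[
(\widehat A(u)g)(x)=g(x)+u\sum_{p\in P_x}\mu_x(p)g(p)
+u^2\sum_{\ell\in L_x}\mu_x(\ell)g(\ell)+u^3\mu_x(\pi x)g(x).
\]
\end{definition}

\begin{theorem}[Kang--Wang {\cite[Theorem~4.3]{KangWang2026}}]\label{thm:main}
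Every finite abstract affine complex $X$ of type $\widetilde A_2$ satisfies
\[
\frac{Z_1(X,u)}{Z_2(X,-u)}=(1-u^3)^{\chi(X)}M(X,u)^{-1}
\qquad\text{in }\mathbb Z[[u]].
\]
\end{theorem}

\section{Incidence Matrices and the Proof of the Main Identity}\label{s:proof}

We work over $\mathbb Z[[u]]$, where $s=1-u^3$ is a unit and every square
matrix with constant term $\Id$ is invertible.

\subsection{The incidence relations}

For functions $g$ on $X^{(0)}$, $f$ on $\mathcal E$ and $h$ on $\mathcal C$,
and for $(x,y)\in\mathcal E$ and $(x,y,z)\in\mathcal C$, put
\begin{align*}
(Sg)(x,y)&=g(x), & (Tg)(x,y)&=g(y),\\
(Ff)(x,y,z)&=f(x,y), & (Jh)(x,y,z)&=h(y,z,x),\\
(Df)(x,y)&=d(x,y)f(x,y), & (Kf)(x,y)&=\sum_{w:\,(x,y,w)\in\mathcal C}f(y,w).
\end{align*}
We identify these operators with their matrices and write $Q=D-\Id$.

\begin{lemma}[Incidence relations]\label{lem:relations}
The following hold:
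\begin{gather}
F^*F=D,\qquad F^*JF=K,\qquad F^*J^2F=K^*,\label{eq:F}\\
KS=DT,\qquad K^*T=DS,\qquad KT=K^*S,\label{eq:K}\\
KK^*=TT^*+Q,\label{eq:link}\\
B_C=JFF^*-J,\qquad B_E=TS^*-K,\label{eq:B}\\
\widehat A(u)=\Id-uS^*T+u^2T^*QS+u^3(T^*T-\Id-S^*QS).\label{eq:A}
\end{gather}
\end{lemma}

\begin{proof}
Fix $(x,y)\in\mathcal E$, and let $z$ run over the $d(x,y)$ vertices with
$(x,y,z)\in\mathcal C$. Then
\[
(F^*h)(x,y)=\sum_z h(x,y,z),\qquad (K^*f)(x,y)=\sum_z f(z,x),
\]
which gives \eqref{eq:F}. Applied to $g$ and evaluated at $(x,y)$, both sides
of the three equations in \eqref{eq:K} equal $\sum_z g(y)$, $\sum_z g(x)$ and
$\sum_z g(z)$, respectively.

The entry of $KK^*$ at $\bigl((x,y),(x',y')\bigr)$ is zero unless $y=y'$, and
then it counts the common neighbors of $x,x'\in L_y$ in $\Lk(y)$. This number
is $d(x,y)$ if $x=x'$, and is $1$ otherwise by Lemma~\ref{lem:link}(1). The
same entry of $TT^*$ is $1$ if $y=y'$ and $0$ otherwise. This proves
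\eqref{eq:link}.

The matrix $JFF^*$ joins $(x,y,z)$ to every $(y,z,w)\in\mathcal C$, and
subtracting $J$ removes $w=x$. The matrix $TS^*$ joins $(x,y)$ to every
$(y,z)\in\mathcal E$, and subtracting $K$ removes those $z$ adjacent to $x$ in
$\Lk(y)$. With Lemma~\ref{lem:link}(2), this proves \eqref{eq:B}.

Finally, \eqref{eq:A} restates \eqref{eq:mu}, because
$(S^*f)(x)=\sum_{p\in P_x}f(x,p)$ and $(T^*f)(x)=\sum_{\ell\in L_x}f(\ell,x)$.
\end{proof}

The rest of the proof is matrix algebra. Define matrices indexed by
$\mathcal E$ and by $X^{(0)}$, respectively:
\[
H=\Id+uK+u^2K^*+u^3Q,\qquad R=\Id-u^2T^*S+u^3(T^*T-\Id).
\]

\subsection{The chamber factor}

\begin{proposition}\label{prop:chamber}
$\det(\Id+uB_C)=s^{N_2-N_1}\det H$.
\end{proposition}

\begin{proof}
The permutation $J$ consists of $N_2$ cycles of length $3$. Hence
$\det(\Id-uJ)=s^{N_2}$ and $(\Id-uJ)(uJ+u^2J^2+u^3\Id)=suJ$. By \eqref{eq:B},
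\[
\boxed{\Id+uB_C=(\Id-uJ)\bigl(\Id+s^{-1}(uJ+u^2J^2+u^3\Id)FF^*\bigr).}
\]
Take determinants, and use \eqref{eq:sylvester} to move $F^*$ to the front in
the last factor. By \eqref{eq:F}, that factor becomes
$\Id+s^{-1}(uK+u^2K^*+u^3D)=s^{-1}H$, a matrix of size $N_1$.
\end{proof}

\subsection{The edge factor of type 2}

\begin{proposition}\label{prop:two}
$\det(\Id+uK)\det(\Id-u^2B_E^*)=s^{-N_0}\det H\,\det R$.
\end{proposition}

\begin{proof}
By \eqref{eq:B}, \eqref{eq:link} and $KS=DT$,
\begin{align*}
(\Id+uK)(\Id-u^2B_E^*)&=(\Id+uK)(\Id+u^2K^*)-u^2(\Id+uK)ST^*\\
&=H+u^3TT^*-u^2(S+uDT)T^*\\
&=H-u^2(S+uQT)T^*.
\end{align*}
By \eqref{eq:K},
\begin{align*}
H(S-uT)&=S+u(KS-T)+u^2(K^*S-KT)+u^3(QS-K^*T)-u^4QT\\
&=S+uQT-u^3S-u^4QT=s(S+uQT).
\end{align*}
Therefore
\[
\boxed{(\Id+uK)(\Id-u^2B_E^*)=H\bigl(\Id-s^{-1}u^2(S-uT)T^*\bigr).}
\]
Take determinants, and use \eqref{eq:sylvester} to move $T^*$ to the front in
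the last factor. That factor becomes $\Id-s^{-1}u^2T^*(S-uT)=s^{-1}R$, a
matrix of size $N_0$.
\end{proof}

\subsection{The edge factor of type 1}

\begin{proposition}\label{prop:one}
$\det(\Id-uB_E)\det R=\det(\Id+uK)\,M(X,u)$.
\end{proposition}

\begin{proof}
Since $\Id-uB_E=(\Id+uK)-uTS^*$, we want to divide $T$ by $\Id+uK$. Put
$V=T-uKT+u^2QS$. By \eqref{eq:K} and \eqref{eq:link},
\[
K^2T=KK^*S=TT^*S+QS,\qquad KQS=KK^*T-KS=T(T^*T-\Id).
\]
Hence $(\Id+uK)V=T+u^2(QS-K^2T)+u^3KQS=TR$, and so
\[
\boxed{\Id-uB_E=(\Id+uK)\bigl(\Id-uVR^{-1}S^*\bigr).}
\]
Take determinants, and use \eqref{eq:sylvester} to move $S^*$ to the front in
the last factor. That factor becomes $(R-uS^*V)R^{-1}$. By \eqref{eq:K} we
have $S^*KT=(KS)^*S=T^*DS$, so
\[
R-uS^*V=\Id-uS^*T+u^2(T^*DS-T^*S)+u^3(T^*T-\Id-S^*QS).
\]
By \eqref{eq:A}, this is $\widehat A(u)$.
\end{proof}

\subsection{Proof of the main zeta identity}

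\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiply the identities of Propositions~\ref{prop:two} and~\ref{prop:one}, and
cancel the unit $\det(\Id+uK)\det R$. By Proposition~\ref{prop:hashimoto}, the
result is
\[
Z_1(X,u)^{-1}=s^{-N_0}M(X,u)\det H.
\]
Propositions~\ref{prop:hashimoto} and~\ref{prop:chamber} give
$Z_2(X,-u)^{-1}=s^{N_2-N_1}\det H$. Dividing,
\[
\frac{Z_1(X,u)}{Z_2(X,-u)}=s^{N_0-N_1+N_2}M(X,u)^{-1}.\qedhere
\]
\end{proof}

\begin{remark}[The two halves of the identity]
The theorem equates the outer terms of
\begin{equation}\label{eq:split}
\frac{\det(\Id-uB_E)}{M(X,u)}
=\frac{\det(\Id+uK)}{\det R}
=s^{-\chi(X)}\,\frac{\det(\Id+uB_C)}{\det(\Id-u^2B_E^*)}.
\end{equation}
The three propositions show that each of them equals the middle term.
\end{remark}

\begin{remark}[The hypothesis used]\label{rem:hypothesis}
If Lemma~\ref{lem:link}(2) is taken as the definition of opposition, the proof
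applies unchanged to every finite pure colored triangular complex satisfying
Lemma~\ref{lem:link}(1). That condition enters only through \eqref{eq:link},
which is the familiar equation for the incidence matrix of a projective plane,
with varying degrees allowed.
\end{remark}

\section{Verification in two examples}\label{s:examples}

The following computations check the signs and exponents. They are not part of
the proof.

\begin{example}[The minimal apartment torus]
Take the vertex set $(\mathbb Z/3\mathbb Z)^2$, colored by the sum of the
coordinates, and put $a_1=(1,0)$, $a_2=(0,1)$, $a_3=(-1,-1)$. The chambers are
the sets $\{v,v+a_i,v+a_i+a_j\}$ with $i\ne j$. For a character $\psi$ of the
vertex group let $z_i=\psi(a_i)$, so that $z_1z_2z_3=1$. On the functions
$f(v,v+a_i)=c_i\psi(v)$, the operator $\Id+uK$ has determinant
\[
\det\begin{pmatrix}1&uz_1&uz_1\\ uz_2&1&uz_2\\ uz_3&uz_3&1\end{pmatrix}
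=1-u^2(z_1^{-1}+z_2^{-1}+z_3^{-1})+2u^3.
\]
This is also the eigenvalue of $R$ on $\psi$, so the middle term of
\eqref{eq:split} is $1$. The permutation $B_E$ has nine cycles of length $3$,
and $\chi(X)=0$. Thus \eqref{eq:split} gives $M(X,u)=(1-u^3)^9$ and
$\det(\Id+uB_C)=(1-u^6)^9$, which are the values found in
\cite[Section~6]{KangWang2026}.
\end{example}

\begin{example}[A single chamber]
One triangle is covered by Remark~\ref{rem:hypothesis} and has $\chi(X)=1$.
Here $B_E$, $B_C$ and $Q$ vanish, while $K$ and $S^*T$ are cyclic permutation
matrices of size $3$. Consequently
\[
\det H=s^2,\qquad \det(\Id+uK)=1+u^3,\qquad \det R=1-u^6,\qquad M(X,u)=s.
\]
The three propositions read $1=s^{-2}s^2$, then $1+u^3=s^{-3}s^2(1-u^6)$, and
finally $1-u^6=(1+u^3)s$.
\end{example}

\end{document}
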